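\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Partial regularity for Hall-MHD]{A partial regularity criterion for the time-dependent 3D Hall-magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Caffarelli--Kohn--Nirenberg type theorem for the time-dependent 3D viscous resistive Hall-MHD system under a supercritical integrability condition on the magnetic field $b$. A suitable weak solution is regular outside a closed null set if $\sup_t|b|\in L^r_x$ for some $r>2$. For $r=2$ this would be the energy bound with the supremum and the integral interchanged. If $b\in L^p_{x,t}$ with $p>5$, the singular set has parabolic Hausdorff dimension at most $3+2/(p-4)$. The proof iterates in frequency on cylinders of fixed size. An example shows that the underlying $\varepsilon$-regularity theorem fails at $r=2$.

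\bigskip

CLASSIFICATION CODE: 35Q35, 35B65, 76W05.
\end{abstract}

\maketitle

\section{Introduction}

We study the singular set of weak solutions to the incompressible Hall-magnetohydrodynamics (Hall-MHD) system
\begin{equation}\label{H}
\begin{split}
u_t+\lambda(u\cdot\nabla u-b\cdot\nabla b)+\nabla \pi&=\Delta u,\\
b_t+\lambda(u\cdot\nabla b-b\cdot\nabla u)+\nabla\times((\nabla\times b)\times b)&=\Delta b,\\
\nabla\cdot u=\nabla\cdot b&=0,
\end{split}
\end{equation}
in an open subset of $\R^3\times\R$. Here $u$ is the velocity, $b$ the magnetic field and $\pi$ the total pressure. The usual system has $\lambda=1$. We allow $0\le\lambda\le1$, since magnifying a solution decreases $\lambda$. The case $\lambda=0$, $u=0$ is the electron MHD. Viscosity and resistivity are set equal to one, and other positive values change only the constants below.

Global weak solutions were constructed by Acheritogaray, Degond, Frouvelle and Liu \cite{ADFL} and by Chae, Degond and Liu \cite{CDL}. Conditions that exclude blow-up were given by Chae and Lee \cite{CL} and by Dai \cite{D}, among others. Their assumptions on $b$ have the scaling of $b\in L^\infty$, which is the critical space for the Hall term.

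For the Navier--Stokes equations, partial regularity is due to Scheffer \cite{Sch} and to Caffarelli, Kohn and Nirenberg \cite{CKN}. He and Xin \cite{HX} treated the MHD system, and Giaquinta and Giusti \cite{GG} treated quasilinear parabolic systems with bounded coefficients. In the Hall term the leading coefficient is $b$ itself, which may be unbounded. Chae and Wolf proved partial regularity for the steady system \cite{CW1} and for time-dependent solutions of two space variables \cite{CW2}. In \cite{CW2} they left the time-dependent three-dimensional case as an open problem.

The obstacle is the Hall energy flux $((\nabla\times b)\times b)\times b$. To estimate it by $\nabla b\in L^2$ one needs $b\in L^4$. The energy provides this in both cases treated by Chae and Wolf, but for \eqref{H} it provides only $L^{10/3}$. An additional bound in $L^p$ with $p<\infty$ does not directly repair the usual iteration over small scales, because that norm grows under magnification.

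We show that a bound just above the energy level is nevertheless enough. Write $\|b\|_{L^r_xL^q_t}=\big\|\,\|b(x,\cdot)\|_{L^q_t}\big\|_{L^r_x}$, and call $(r,q)$ \emph{admissible} if
\begin{equation}\label{adm}
2<r<\infty,\qquad r\le q\le\infty,\qquad \frac2r+\frac3q<1 .
\end{equation}
The main examples are $(r,\infty)$ with $r>2$, and $(p,p)$ with $p>5$. Suitable weak solutions and regular points are defined in Section \ref{sec:pre}. The following is our main result.

\begin{Theorem}\label{thm}
Let $(u,b,\pi)$ be a suitable weak solution of \eqref{H} in an open set $\mathcal O\subset\R^3\times\R$, and let $\Sigma$ be its relatively closed set of singular points.
\begin{enumerate}
\item[(i)] If $b\in L^r_xL^q_t$ locally in $\mathcal O$ for an admissible pair $(r,q)$, then $\Sigma$ has Lebesgue measure zero.
\item[(ii)] If $b\in L^p_{loc}(\mathcal O)$ with $5<p<\infty$, then the parabolic Hausdorff dimension of $\Sigma$ is at most
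\[3+\frac{2}{p-4}.\]
\end{enumerate}
\end{Theorem}

Space-time has parabolic dimension $5$, so (ii) is nontrivial for every $p>5$. Nothing beyond suitability is assumed about $u$. The theorem rests on an $\varepsilon$-regularity result at one scale. Put $Z=(u,b)$ and $Q_\rho=B_\rho\times(-\rho^2,\rho^2)$, and let
\[\|f\|_{V(Q_\rho)}^2=\esssup_{|t|<\rho^2}\|f(t)\|_{L^2(B_\rho)}^2+\|\nabla f\|^2_{L^2(Q_\rho)}.\]

\begin{Theorem}\label{thm-eps}
Let $(r,q)$ be admissible and $K\ge1$. There are $\varepsilon,C>0$, independent of $\lambda\in[0,1]$, with the following property. Suppose that a suitable weak solution in $Q_1$ satisfies
\[\|Z\|_{V(Q_1)}+\|\pi\|_{L^{3/2}(Q_1)}+\|b\|_{L^r_xL^q_t(Q_1)}\le K,\qquad \|Z-\bar Z\|_{L^2(Q_1)}\le\varepsilon,\]
where $\bar Z$ is the mean of $Z$ over $Q_1$. Then every point of $Q_{1/8}$ is regular, and $|Z|\le C$ there.
\end{Theorem}

This statement is false for $(r,q)=(2,\infty)$.

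\begin{Theorem}\label{thm-sharp}
For $\lambda=0$ there are smooth solutions $(0,b^\ell,0)$ of \eqref{H} in $Q_1$ and constants $c,C>0$ such that, for all small $\ell>0$,
\[\|b^\ell\|_{V(Q_1)}+\|b^\ell\|_{L^2_xL^\infty_t(Q_1)}\le C,\qquad \|b^\ell\|_{L^2(Q_1)}\le C\ell,\qquad \sup_{Q_{1/8}}|b^\ell|\ge \frac c\ell .\]
\end{Theorem}

\begin{Remark}
The scaling index $3/r+2/q$ equals $0$ for the critical space $L^\infty$ and $3/2$ for the energy space. The pairs $(r,\infty)$ with $r>2$ reach every index in between. To our knowledge, Theorem \ref{thm} is the first partial regularity result for the time-dependent 3D system under a supercritical condition on $b$. It does not settle the problem of Chae and Wolf in full: we do not remove the condition on $b$, and we do not construct suitable weak solutions for arbitrary data.
\end{Remark}

We keep the cylinder essentially fixed and send the wavenumber to infinity. At each step we split the solution at a wavenumber $N$ and estimate the local energy of the modes above $N$. The interior nonlinear terms are absorbed by the dissipation, as in the wavenumber splitting of Cheskidov and Shvydkoy \cite{CS}. For the Hall term this uses the cancellation in the low-high interaction that was used in \cite{D}. The difficult term is the Hall flux through the lateral boundary. We show that it is smaller by a negative power of $N$ than the energy it transports, so that summable losses of radius suffice.

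Energy estimates localized in both space and frequency were applied to partial regularity by Katz and Pavlovi\'c \cite{KP}. Our cut-off functions vary only on well-chosen spheres. This device is known for scalar equations; see Bella and Sch\"affner \cite{BS}, and, for the spaces $L^r_xL^q_t$, Zhang \cite{Z} and Albritton and Dong \cite{AD}.

Section \ref{sec:pre} contains the definitions, the energy inequality for the high modes and the estimate of the Hall flux. The three theorems are proved in Section \ref{sec:reg}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We write $X\lesssim Y$ if $X\le CY$ with a constant depending only on fixed exponents, and $X\lesssim_KY$ if the constant may also depend on $K$. Constants never depend on $\lambda$. We abbreviate $\|\cdot\|_{L^p}$ to $\|\cdot\|_p$. On $Q_\rho$ with $\frac14\le\rho\le1$, the Sobolev and H\"older inequalities give
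\begin{equation}\label{emb}
\|f\|_{10/3}\lesssim\|f\|_V,\qquad \|f\|_3^3\lesssim\|f\|_V^{3/2}(\|f\|_2+\|\nabla f\|_2)^{3/2}.
\end{equation}

\subsection{Definition of solutions}
Given $Z=(u,b)$, we define the energy flux of a pair of vector fields $W=(v,w)$ and a scalar $P$ by
\begin{equation}\label{flux}
\Phi(W,P)=-\tfrac12\nabla|W|^2+\lambda\big(\tfrac12|W|^2u-(v\cdot w)b\big)+Pv+((\nabla\times w)\times b)\times w,
\end{equation}
and we set
\[\mathcal D(W,P)=\tfrac12\partial_t|W|^2+|\nabla W|^2+\nabla\cdot\Phi(W,P).\]
For fixed $Z$, both expressions are quadratic forms in $(W,P)$.

\begin{Definition}
A distributional solution $(Z,\pi)$ of \eqref{H} in $\mathcal O$ is a \emph{suitable weak solution} if, locally in $\mathcal O$,
\[Z\in L^\infty_tL^2_x\cap L^2_tH^1_x,\qquad \pi\in L^{3/2},\qquad ((\nabla\times b)\times b)\times b\in L^1,\]
and the local energy inequality $\mathcal D(Z,\pi)\le0$ holds in the sense of distributions. A point is \emph{regular} if it has a neighborhood in which $Z$ and each of its spatial derivatives are bounded. All other points are \emph{singular}.
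\end{Definition}

For $z_0=(x_0,t_0)$ and $0<R\le1$, the pair
\begin{equation}\label{scale}
Z_R(x,t)=Z(x_0+Rx,t_0+R^2t),\qquad \pi_R(x,t)=R\,\pi(x_0+Rx,t_0+R^2t)
\end{equation}
is again a suitable weak solution, with $\lambda$ replaced by $R\lambda$.

\subsection{A local frequency decomposition}\label{sec:LP}
Fix an integer $m\ge4$ and a radial function $\kappa\in C_c^\infty(B_1)$ with integral one whose moments of orders $1,\dots,m-1$ vanish. The low and high modes of $f$ are
\[S_kf=\kappa_k*f,\qquad f^k=f-S_kf,\qquad\text{where }\kappa_k(x)=2^{3k}\kappa(2^kx).\]
In this subsection, norms on the left are taken over $B_\rho$ and norms on the right over $B_{\rho+2^{-k}}$, where $\frac14\le\rho\le1$. Young's inequality and Taylor's formula give
\begin{align}
\|\nabla^nS_kf\|_{p_2}&\lesssim2^{k(n+3/p_1-3/p_2)}\|f\|_{p_1},&& n\ge0,\quad p_1\le p_2,\label{bern}\\
\|f^k\|_2&\lesssim 2^{-nk}\|\nabla^nf\|_2,&&0\le n\le m.\label{jack}
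\end{align}
Since the operators $S_j$ commute,
\begin{equation}\label{tele}
S_{j+1}f-S_jf=S_{j+1}f^j-S_jf^{j+1}.
\end{equation}

The high modes of the pressure are determined locally. Let $\Gamma$ be the fundamental solution of $-\Delta$. By Newton's theorem, $G_k=\Gamma-\Gamma*\kappa_k$ vanishes for $|x|\ge2^{-k}$. We have $\pi^k=G_k*(-\Delta\pi)$, and therefore
\begin{equation}\label{press}
\pi^k=\lambda T_k(u\otimes u-b\otimes b),\qquad T_kf=\sum_{i,j}\partial_i\partial_jG_k*f_{ij}.
\end{equation}
The operator $T_k$ annihilates constants and has symbol $-(1-\hat\kappa(2^{-k}\xi))\xi_i\xi_j/|\xi|^2$. Extending $f$ from the ball to $\R^3$, we obtain from the Calder\'on--Zygmund and Plancherel theorems that
\begin{equation}\label{T}
\|T_kf\|_p\lesssim\|f\|_p\quad(1<p<\infty),\qquad \|T_kf\|_2\lesssim2^{-mk}\|f\|_{H^m}.
\end{equation}

\subsection{Energy inequality for the high modes}
We subtract from $(Z,\pi)$ a pair $(A,\varpi)$ of one of the following two kinds.
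\begin{enumerate}
\item[(a)] $A=S_kZ$ and $\varpi=S_k\pi$. In this case set $\Xi=S_k(Z\otimes Z)-A\otimes A$.
\item[(b)] $A$ is a constant vector and $\varpi=\varpi(t)\in L^{3/2}$. In this case set $\Xi=0$.
\end{enumerate}

\begin{Lemma}\label{le-energy}
Let $(Z,\pi)$ be suitable, $W=Z-A$ and $P=\pi-\varpi$. Let $\varphi\ge0$ be a Lipschitz function with compact support in the domain of $W$, and with $\varphi=1$ on $Q_\rho$. Then
\begin{equation}\label{rel}
\begin{split}
\|W\|_{V(Q_\rho)}^2\lesssim&\iint|W|^2|\partial_t\varphi|+|\Phi(W,P)||\nabla\varphi|\\
&+\iint\big(|\nabla A||W|+|\nabla\Xi|\big)\big(|\varphi W|+|\nabla(\varphi W)|\big).
\end{split}
\end{equation}
\end{Lemma}

\begin{proof}
For $Z'=(u',b')$ let
\[\mathcal B(Z,Z')=\Big(\lambda(u\cdot\nabla u'-b\cdot\nabla b'),\ \lambda(u\cdot\nabla b'-b\cdot\nabla u')+\nabla\times((\nabla\times b')\times b)\Big).\]
Consider the linear system for divergence free $u',b'$,
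\[\partial_tZ'+\mathcal B(Z,Z')+(\nabla \pi',0)-\Delta Z'=F.\]
Since $((\nabla\times b')\times b)\cdot(\nabla\times b')=0$, its formal energy identity is $\mathcal D(Z',\pi')=Z'\cdot F$. The pair $(Z,\pi)$ solves this system with $F=0$, and $(A,\varpi)$ solves it with
\[F=\mathcal B(W,A)-\big(\lambda\nabla\cdot\Xi_1,\ \lambda\nabla\cdot\Xi_2+\nabla\times(\nabla\cdot\Xi_3)\big).\]
Here $\Xi_1,\Xi_2,\Xi_3$ are the combinations of the blocks of $\Xi$ that arise when $\mathcal B(Z,Z)$ is written in divergence form.

All spatial derivatives of $A$ are locally bounded. Locally we also have $\partial_tA\in L^{3/2}_tL^\infty_x$ and $F\in L^2$. We may therefore test the equation for $Z$ with $A$ times a test function, and multiply the equation for $A$ by $Z$ or by $A$. This shows that $\mathcal D(A,\varpi)=A\cdot F$, and that the cross term in the expansion of $\mathcal D(Z-A,\pi-\varpi)$ equals $-Z\cdot F$. Hence
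\[\mathcal D(W,P)=\mathcal D(Z,\pi)-W\cdot F\le-W\cdot F.\]
The Hall parts of $\Phi(W,P)$ and $\Phi(Z,\pi)$ differ locally by at most $C|b|(1+|b|+|\nabla b|)$. Thus $\Phi(W,P)\in L^1_{loc}$, and the inequality extends by mollification to Lipschitz test functions. We test it with $\varphi$ times approximations of $\mathbf 1_{\{t<t_1\}}$, and move the outer curl in the two Hall terms of $F$ onto $\varphi w$. Taking the essential supremum in $t_1$ gives \eqref{rel}.
\end{proof}

\subsection{An auxiliary estimate for the Hall flux}
The next lemma shows that, on suitably chosen spheres, the large values of $b$ act as a small multiplier from $V$ to $L^2$.

\begin{Lemma}\label{le-Hall}
For each admissible $(r,q)$ there is $\sigma>0$ with the following property. Let $\|b\|_{L^r_xL^q_t(Q_1)}\le K$ and $\frac14\le\rho<\rho+h<1$. Then there is a Lipschitz function $0\le\varphi\le1$ that equals $1$ on $Q_\rho$, vanishes outside $Q_{\rho+h}$, and satisfies $|\nabla\varphi|+|\partial_t\varphi|\le4/h$ and
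\begin{equation}\label{hall}
\big\||\nabla\varphi|\,|b|\,f\big\|_{L^2(Q_{\rho+h})}\lesssim_Kh^{-2}\big(M\|f\|_{L^2(Q_{\rho+h})}+M^{-\sigma}\|f\|_{V(Q_{\rho+h})}\big)
\end{equation}
for all $f$ and all $M\ge1$.
\end{Lemma}

\begin{proof}
Write $x=\varrho\omega$ with $\omega\in\mathbb S^2$, and let $\Lambda(\varrho)=\|b(\varrho\omega,t)\|_{L^r_\omega L^q_t}$. Then $\int_{1/4}^1\Lambda^r\,d\varrho\le16K^r$, so the set
\[\mathcal G=\{\varrho\in(\rho,\rho+h):\Lambda(\varrho)^r\le32K^r/h\}\]
has measure at least $h/2$. Put
\[\varphi(x,t)=\eta(t)\,\frac{|\mathcal G\cap(|x|,\infty)|}{|\mathcal G|},\]
where $\eta=1$ for $|t|\le\rho^2$, $\eta=0$ for $|t|\ge(\rho+h)^2$, and $\eta$ is linear in between. Then $|\partial_t\varphi|\le2/h$ and $|\nabla\varphi|\le(2/h)\mathbf 1_{\mathcal G}(|x|)$ almost everywhere.

The set where $|b|\le M$ contributes the first term of \eqref{hall}. It remains to treat $g=|b|\mathbf 1_{\{|b|>M\}}$. Choose $\theta$ with $2/r+3/q<\theta<1$, and let $\sigma=1/\theta-1$. Then $g\le M^{-\sigma}|b|^{1/\theta}$. Since $2<\theta r\le\theta q$, Minkowski's inequality gives, for $\varrho\in\mathcal G$,
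\begin{equation}\label{g}
\|g(\varrho\,\cdot)\|_{L^{\theta q}_tL^{\theta r}_\omega}\le M^{-\sigma}\Lambda(\varrho)^{1/\theta}\lesssim_KM^{-\sigma}h^{-1/2}.
\end{equation}
Define
\[\frac1{q_*}=\frac12-\frac1{\theta q},\qquad\frac1{r_*}=\frac12-\frac1{\theta r},\qquad\alpha=\frac1{\theta q}+\frac2{\theta r}.\]
Our choice of $\theta$ means that $\alpha q_*<2$. On $I=(\frac18,\rho+h)$, the Sobolev embeddings in one and two dimensions give
\[H^\alpha(I\times\mathbb S^2)\subset H^{1/(\theta q)}\big(I;H^{2/(\theta r)}(\mathbb S^2)\big)\subset L^{q_*}\big(I;L^{r_*}(\mathbb S^2)\big).\]
By Fubini's theorem and interpolation, it follows that
\[\int_I\|f(\varrho\,\cdot)\|_{L^{q_*}_tL^{r_*}_\omega}^{q_*}d\varrho\lesssim\int\|f(t)\|_2^{(1-\alpha)q_*}\|f(t)\|_{H^1}^{\alpha q_*}dt\lesssim\|f\|_V^{q_*}.\]
We apply H\"older's inequality in $(\omega,t)$ for each $\varrho\in\mathcal G$ and then integrate in $\varrho$. Using \eqref{g} and $q_*\ge2$, we obtain
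\[\|\mathbf 1_{\mathcal G}(|x|)\,gf\|_2\lesssim_KM^{-\sigma}h^{-1/2}\|f\|_V.\qedhere\]
\end{proof}

\section{Partial regularity}\label{sec:reg}

\subsection{Decay of the high modes}
The following proposition is the main step. Given $s$, we use the decomposition of Subsection \ref{sec:LP} with $m=s+2$.

\begin{Proposition}\label{prop}
Let $(r,q)$ be admissible, let $K\ge1$, and let $s\ge2$ be an integer. There are $\varepsilon_s>0$ and $k_0$, depending only on $r,q,K,s$, with the following property. Let $(Z,\pi)$ be suitable in $Q_1$, and suppose that for some measurable function $\bar Z=\bar Z(t)$,
\begin{equation}\label{hyp}
\|b\|_{L^r_xL^q_t(Q_1)}\le K,\qquad|\bar Z|\le K,\qquad\|Z-\bar Z\|_{V(Q_1)}\le\varepsilon_s.
\end{equation}
Then $\|Z^k\|_{V(Q_{1/2})}\le2^{-sk}$ for all $k\ge k_0$.
\end{Proposition}

\begin{proof}
Let $0<\delta\le1$, to be chosen later, and set
\[y_k=\delta2^{-sk},\qquad\rho_k=\frac12+\frac1k,\qquad h_k=\frac{\rho_{k-1}-\rho_k}4=\frac1{4k(k-1)}.\]
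We take $k_0\ge10$ so large that $2^{2-k}\le h_k$ for $k\ge k_0$. The implicit constants below do not depend on $\delta$, $k_0$ or $k$. We prove by induction that
\begin{equation}\label{ind}
\|Z^j\|_{V(Q_{\rho_j})}\le y_j,\qquad j\ge k_0.
\end{equation}
Once $\delta$ and $k_0$ are fixed, we choose $\varepsilon_s\le y_{k_0}$ so small that \eqref{ind} holds for $j=k_0$. This is possible because $Z^{k_0}=(Z-\bar Z)^{k_0}$.

Let $k>k_0$, and assume \eqref{ind} for $k_0\le j<k$. Write
\[N=2^k,\qquad y=y_k,\qquad h=h_k,\qquad Q^{(i)}=Q_{\rho_k+ih}.\]
Thus $Q^{(4)}=Q_{\rho_{k-1}}$, $Nh\ge1$ and $N^{3/2}y\le\delta$.

\smallskip
\emph{Step 1: preliminary bounds at wavenumber $N$.}
By \eqref{tele},
\[L:=S_{k-1}Z-\bar Z=S_{k_0}(Z-\bar Z)+\sum_{j=k_0}^{k-2}\big(S_{j+1}Z^j-S_jZ^{j+1}\big).\]
For $k_0\le j\le k-2$ we have $\rho_{j+1}-(\rho_k+3h)\ge h_{j+2}\ge2^{-j}$. So on $Q^{(3)}$ each summand is controlled by \eqref{ind} and \eqref{bern}. Since $\frac32<s<m-1$, we obtain
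\begin{align*}
\|L\|_{L^\infty(Q^{(3)})}&\lesssim\sum_{j=k_0}^{k}2^{3j/2}y_j\lesssim\delta,\\
\sum_{n=0}^{m-1}\|\nabla^nL\|_{V(Q^{(3)})}&\lesssim\sum_{j=k_0}^k2^{(m-1)j}y_j\lesssim N^{m-1}y.
\end{align*}
Let $W=(v,w)=Z^k$, $A=S_kZ$ and $A'=A-\bar Z$. Then
\[W=(I-S_k)(Z^{k-1}+L),\qquad A'=S_k(Z^{k-1}+L).\]
By \eqref{bern} and \eqref{jack}, the following bounds hold on $Q^{(2)}$:
\begin{gather}
\|W\|_V\lesssim y,\qquad\|W\|_2\lesssim N^{-1}y,\label{W}\\
\|A'\|_\infty\lesssim\delta,\qquad\|\nabla A\|_\infty\lesssim\delta N,\qquad\|A'\|_{L^2_tH^m_x}\lesssim N^{m-1}y.\label{A}
\end{gather}
It remains to reduce the constant in the first bound of \eqref{W} to one on $Q^{(0)}$.

\smallskip
\emph{Step 2: the commutator and the pressure.}
The commutator $\Xi$, familiar from \cite{CET}, is unchanged when $\bar Z(t)$ is subtracted from $Z$. Hence
\[\Xi=S_k(W\otimes W)+S_k(W\otimes A'+A'\otimes W)-(I-S_k)(A'\otimes A').\]
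At each time, $\|A'\otimes A'\|_{H^m}\lesssim\|A'\|_\infty\|A'\|_{H^m}$. Applying \eqref{bern} to the first two terms and \eqref{jack} to the third, we find
\begin{equation}\label{Xi}
\begin{split}
\|\nabla\Xi\|_{L^2(Q^{(1)})}&\lesssim N^{5/2}\|W\|_V\|W\|_2+\delta N\|W\|_2+\delta N^{1-m}\|A'\|_{L^2_tH^m_x}\\
&\lesssim\delta y,
\end{split}
\end{equation}
where the norms on the right are over $Q^{(2)}$.

For $P=\pi^k$ we use \eqref{press} and the decomposition
\[Z\otimes Z=W\otimes W+(W\otimes A+A\otimes W)+(A\otimes A-\bar Z\otimes\bar Z)+\bar Z\otimes\bar Z.\]
The operator $T_k$ annihilates the last term. The third term has $L^2_tH^m_x$ norm at most $CKN^{m-1}y$. By \eqref{T} and \eqref{emb}, we can therefore write $P=P_1+P_2$ on $Q^{(1)}$, with
\begin{equation}\label{P}
\|P_1\|_{3/2}\lesssim y^2,\qquad\|P_2\|_2\lesssim KN^{-1}y.
\end{equation}

\smallskip
\emph{Step 3: the energy flux.}
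Take $\varphi$ from Lemma \ref{le-Hall} with $\rho=\rho_k$, and apply Lemma \ref{le-energy} in case (a). By \eqref{W}, \eqref{A} and \eqref{Xi}, the second line of \eqref{rel} is at most
\[C\delta y\big(y+(Nh)^{-1}y\big)\lesssim\delta y^2.\]
This constant does not depend on $K$. Since $|Z|\lesssim K+|W|$, we have
\begin{equation}\label{Phi}
|\Phi(W,P)|\lesssim|W||\nabla W|+K|W|^2+|W|^3+|P||W|+|\nabla w||b||w|.
\end{equation}
By \eqref{emb}, \eqref{W} and \eqref{P}, the first four terms, together with $|W|^2|\partial_t\varphi|$, contribute at most
\[C_Kh^{-1}(N^{-1}y^2+y^3)\lesssim_Kh^{-1}N^{-1}y^2.\]
For the Hall flux we use \eqref{hall} with $M=N^{1/(1+\sigma)}$. With $\gamma=\sigma/(1+\sigma)$, this gives
\[\iint|\nabla w||b||w||\nabla\varphi|\lesssim_Kh^{-2}\big(MN^{-1}+M^{-\sigma}\big)y^2=2h^{-2}N^{-\gamma}y^2.\]
Altogether,
\[\|Z^k\|^2_{V(Q_{\rho_k})}\le\big(C_1\delta+C_2k^42^{-\gamma k}\big)y_k^2,\]
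where $C_1=C_1(s)$ and $C_2=C_2(r,q,K,s)$. Choose $\delta$ with $C_1\delta\le\frac12$, and enlarge $k_0$ so that $C_2k^42^{-\gamma k}\le\frac12$ for $k\ge k_0$. Then \eqref{ind} holds for $j=k$.
\end{proof}

\begin{Corollary}\label{cor}
If \eqref{hyp} holds with $s=2$, then every point of $Q_{1/4}$ is regular, and $|Z|\le C(r,q,K)$ there.
\end{Corollary}

\begin{proof}
First suppose that \eqref{hyp} holds for some $s\ge2$. On $Q_{1/4}$ we have
\[Z=S_{k_0}Z+\sum_{j\ge k_0}Y_j,\qquad Y_j=S_{j+1}Z^j-S_jZ^{j+1}.\]
Proposition \ref{prop} and \eqref{bern} give
\[\|\nabla^nY_j\|_\infty\lesssim2^{(n+3/2-s)j},\qquad\|\nabla Y_j\|_{L^2_tL^\infty_x}\lesssim2^{(3/2-s)j}.\]
Hence $\nabla^nZ$ is bounded on $Q_{1/4}$ for $n\le s-2$.

For $s=2$ this gives the bound on $Z$. It also shows that $Z\in L^\infty_tC^{1/4}_x$ and $\nabla Z\in L^2_tL^\infty_x$ on $Q_{1/4}$. Rescale by \eqref{scale} at any $z_0\in Q_{1/4}$. The functions $Z_R$ are uniformly bounded, and as $R\to0$,
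\[\|Z_R-Z_R(0,\cdot)\|_{V(Q_1)}^2\lesssim_K R^{1/2}+\int_{|t-t_0|<R^2}\|\nabla Z(t)\|_{L^\infty(B_{1/4})}^2dt\longrightarrow0.\]
So for every $s$ there is an $R$ such that $Z_R$ satisfies \eqref{hyp}, with a larger fixed $K$ and with $\bar Z(t)=Z_R(0,t)$. Consequently every $\nabla^nZ$ is locally bounded in $Q_{1/4}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-eps}}
Let $W=Z-\bar Z$ and $\varepsilon\le1$. On $Q_1$ we have $|\bar Z|+\|W\|_V\lesssim K$ and
\[\|W\|_3\le\|W\|_2^{1/6}\|W\|_{10/3}^{5/6}\lesssim_K\varepsilon^{1/6}.\]
Apply Lemma \ref{le-energy} with $A=\bar Z$ and $\varpi=0$, using the cut-off of Lemma \ref{le-Hall} with $\rho=\frac12$ and $h=\frac14$. By \eqref{Phi} and \eqref{hall},
\[\|W\|^2_{V(Q_{1/2})}\lesssim_K\varepsilon^{1/6}+M\varepsilon+M^{-\sigma}.\]
With $M=\varepsilon^{-1/2}$, the right side tends to zero with $\varepsilon$. For small $\varepsilon$, Corollary \ref{cor} thus applies to the rescaled solution $Z_{1/2}$. This proves the theorem. \qed

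\subsection{Proof of Theorem \ref{thm}}
We may work in a cylinder $B\times I$ whose closure lies in $\mathcal O$. Norms of the rescaled functions \eqref{scale} are over $Q_1$ unless indicated otherwise.

\smallskip
\emph{Part (i).}
We first show that for almost every $z_0$,
\begin{equation}\label{ae}
\limsup_{R\to0}\|b_R\|_{L^r_xL^q_t}<\infty.
\end{equation}
For $q=r$ this follows from Lebesgue's differentiation theorem for parabolic cylinders. For $q=\infty$ let $H(x,t)=\|b(x,\cdot)\|^r_{L^\infty(I)}$. For $r<q<\infty$ let $H=(\mathcal M(|b|^q\mathbf 1_I))^{r/q}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator in time. Since $r/q<1$, its weak $(1,1)$ bound gives $\int_IH\,dt\le C\|b(x,\cdot)\|_{L^q(I)}^r$. In both cases $H\in L^1(B\times I)$, and
\[\|b_R\|^r_{L^r_xL^q_t}\lesssim R^{-3}\int_{B_R(x_0)}H(x,t_0)\,dx.\]
Lebesgue's theorem in $x$, applied for almost every $t_0$, proves \eqref{ae}.

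The functions $|Z|^3$, $|\nabla Z|^2$, $|\pi|^{3/2}$ and the Hall flux are locally integrable. Hence at almost every $z_0$ we also have, as $R\to0$,
\[\|Z_R-Z(z_0)\|_3+\|\nabla Z_R\|_2+\|\pi_R\|_{3/2}+\|((\nabla\times b_R)\times b_R)\times b_R\|_1\longrightarrow0.\]
Lemma \ref{le-energy} with $A=0$ and $\varpi=0$ then bounds $\|Z_R\|_{V(Q_{1/2})}$ uniformly for small $R$. Theorem \ref{thm-eps} therefore applies to $Z_{R/2}$ when $R$ is small, and $z_0$ is regular.

\smallskip
\emph{Part (ii).}
Fix $d$ with $3+2/(p-4)<d<5$, and set
\[\beta=\frac{d-3}2,\qquad\vartheta=(d-3)(p-5)-(5-d)=(d-3)(p-4)-2>0.\]
We have $-\Delta\pi=\lambda\nabla\cdot(u\cdot\nabla u-b\cdot\nabla b)$, and the field in parentheses lies in $L^{5/4}_{loc}$. Interior elliptic estimates give $\nabla\pi\in L^{5/4}_{loc}$. By the standard covering argument \cite{CKN}, every $z_0$ outside a set of $d$-dimensional parabolic Hausdorff measure zero satisfies
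\[\iint_{z_0+Q_R}|\nabla Z|^2+|\nabla\pi|^{5/4}+|b|^p\le R^d\]
for all small $R$. It suffices to prove that such a point is regular. In the rest of this proof, constants may depend on $z_0$ and on the solution, but not on $R$. Since $2+\frac45(d-5)\ge\beta$, rescaling gives
\begin{equation}\label{dens}
\|\nabla Z_R\|_2+\|\nabla\pi_R\|_{5/4}\lesssim R^\beta,\qquad\|b_R\|_p^p\le R^{d-5}.
\end{equation}

We first bound the means $\bar Z_R$ of $Z_R$ over $Q_1$, using a parabolic Poincar\'e inequality as in \cite{CW2}. Fix $\chi\in C_c^\infty(B_1)$ with integral one, and let $\mu(t)=\int Z_R\chi\,dx$. The equations give
\[|\mu'(t)|\lesssim\int_{B_1}|\nabla Z_R|(1+|Z_R|)+|\nabla\pi_R|\,dx.\]
Together with Poincar\'e's inequality in $x$, this yields $\|Z_R-\bar Z_R\|_2\lesssim R^\beta(1+\|Z_R\|_2)$. For small $R$ it follows that
\[|\bar Z_{R/2}-\bar Z_R|\lesssim\|Z_R-\bar Z_R\|_2\lesssim R^\beta(1+|\bar Z_R|).\]
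From now on let $R=2^{-j}$. Since $\prod_j(1+C2^{-j\beta})$ converges, the means are bounded. Thus $W=(v,w)=Z_R-\bar Z_R$ satisfies
\begin{equation}\label{small}
\|W\|_2+\|\nabla W\|_2\lesssim R^\beta,\qquad\|w\|_p\lesssim R^{(d-5)/p}.
\end{equation}

Next we estimate $E(\rho)=\|W\|^2_{V(Q_\rho)}$. Let $\varpi(t)$ be the mean of $\pi_R$ over $B_1$. The Sobolev--Poincar\'e inequality and \eqref{dens} give $\|\pi_R-\varpi\|_{L^{5/4}_tL^2_x}\lesssim R^\beta$. For $\frac12\le\rho<\rho'=\rho+h\le\frac34$, apply Lemma \ref{le-energy} with $A=\bar Z_R$ and an ordinary cut-off. By \eqref{Phi}, \eqref{emb} and \eqref{small},
\[E(\rho)\lesssim h^{-1}\Big(R^{2\beta}+R^{3\beta/2}E(\rho')^{3/4}+R^\beta E(\rho')^{1/2}+R^\beta\|w\|^2_{L^4(Q_{\rho'})}\Big).\]
Interpolation between $L^{10/3}$ and $L^p$ gives
\[\|w\|^2_{L^4(Q_{\rho'})}\lesssim E(\rho')^{1-a}\|w\|_p^{2a},\qquad a=\frac p{6p-20}\in\Big(\frac16,\frac12\Big).\]
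Moreover $R^{\beta/a}\|w\|_p^2\lesssim R^{2\beta+2\vartheta/p}\le R^{2\beta}$. Young's inequality now yields
\[E(\rho)\le\tfrac12E(\rho+h)+Ch^{-6}R^{2\beta}.\]
Iterate this inequality from $\rho=\frac12$ with steps $h_i=\frac1{80}(\frac{19}{20})^i$, $i\ge0$. Their sum is $\frac14$, and $\sum_i2^{-i}h_i^{-6}<\infty$. As $E(\frac34)$ is finite, we obtain
\begin{equation}\label{E}
E(\tfrac12)\lesssim R^{2\beta}=R^{d-3}.
\end{equation}

Finally, for $5\le p_1<p$, another interpolation between $L^{10/3}$ and $L^p$ gives
\[\iint_{Q_{1/2}}|w|^{p_1}\lesssim R^{e(p_1)},\qquad e(p_1)=\frac{\frac53(d-3)(p-p_1)-(5-d)(p_1-\frac{10}3)}{p-\frac{10}3}.\]
Since $e(5)=\frac53\vartheta/(p-\frac{10}3)>0$, there is $p_1>5$ with $e(p_1)>0$. The pair $(p_1,p_1)$ is admissible, and $b_R$ is bounded in $L^{p_1}(Q_{1/2})$ uniformly in $R$. By \eqref{E}, Corollary \ref{cor} applies to $Z_{R/2}$ for small $R$. Hence $z_0$ is regular. \qed

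\subsection{Sharpness}
We prove Theorem \ref{thm-sharp} by sending a thin magnetic jet into the cylinder from outside. We use the well-known reduction of the Hall term to a Burgers nonlinearity for axisymmetric toroidal fields; see, for instance, \cite{CWe}.

Write $x=(x',z)\in\R^2\times\R$, and let $\varrho=|x'|$. The field $b=\Pi(\varrho,z,t)(x_2,-x_1,0)$ solves the electron MHD if
\[\Pi_t+\partial_z(\Pi^2)=\Big(\partial_\varrho^2+\frac3\varrho\partial_\varrho+\partial_z^2\Big)\Pi.\]
Put $\Pi=\ell^{-2}U(y,z,\tau)$, where $U$ is radial in $y\in\R^4$, $|y|=\varrho/\ell$ and $\tau=t/\ell^2$. The equation becomes
\begin{equation}\label{burgers}
U_\tau+\partial_z(U^2)=\Delta_yU+\ell^2\partial_z^2U,
\end{equation}
and $|b|=\ell^{-1}|y||U|$.

Let $\Omega=\{|y|<6,\ -4<z<0\}$. We prescribe $U(y,z,0)=g(y)\chi(z)$, where $g\ge0$ is smooth, radial and supported in the unit ball, and $\chi\in C_c^\infty(-3,-2)$ satisfies $0\le\chi\le1$. These functions are independent of $\ell$, and we choose them so that
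\[\mathfrak m:=\iint g\chi\,dy\,dz>12|\Omega|.\]
The viscous scalar conservation law \eqref{burgers} has a global smooth solution that decays rapidly in space and has constant mass $\mathfrak m$. Comparison with solutions independent of $z$ gives
\begin{equation}\label{gauss}
0\le U\le e^{\tau\Delta_y}g\le C(1+\tau+|y|^2)^{-2}.
\end{equation}
Extend $U$ by zero to $\tau<0$. In $\{z>-2\}$ the extension is a bounded weak solution, so it is smooth there by interior parabolic regularity. The corresponding field $b^\ell$ is thus a smooth solution in $Q_1$.

The initial energy $\int_{\R^3}|b^\ell(x,0)|^2dx$ does not depend on $\ell$. The energy identity therefore bounds $\|b^\ell\|_{V(Q_1)}$. By \eqref{gauss},
\begin{align*}
\int_{B_1}\sup_t|b^\ell|^2\,dx&\le C\int_0^\infty\frac{\xi^3\,d\xi}{(1+\xi^2)^4}\le C,\\
\iint_{Q_1}|b^\ell|^2&\le C\ell^2\int_0^\infty\!\!\int_0^\infty\frac{\xi^3\,d\xi\,d\tau}{(1+\tau+\xi^2)^4}\le C\ell^2.
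\end{align*}

It remains to prove the lower bound. Suppose that $\ell\sup_{Q_{1/8}}|b^\ell|\to0$ along a sequence $\ell\to0$. Then $U\to0$ pointwise for $y\ne0$, $|z|<\frac1{10}$ and $0<\tau<1$. By \eqref{gauss} and dominated convergence,
\begin{equation}\label{slab}
\int_0^1\!\!\iint_{|z|<1/10}U^2\,dy\,dz\,d\tau\longrightarrow0.
\end{equation}
For smooth $\Psi(z)$ with $\Psi''$ compactly supported, \eqref{burgers} gives
\begin{equation}\label{mom}
\frac d{d\tau}\iint\Psi U=\iint\Psi'U^2+O(\ell^2).
\end{equation}

First take $\Psi\le0$ with $\Psi=z$ for $z\le-\frac1{10}$ and $\Psi=0$ for $z\ge0$. Then \eqref{slab} and \eqref{mom} yield
\begin{equation}\label{upper}
\int_0^1\!\!\iint_{z<0}U^2\le3\mathfrak m+o(1).
\end{equation}
Next take $0\le\Psi\le1$, supported in $[-4,0]$, nondecreasing on $[-4,-3]$ and equal to $1$ on $[-3,-\frac1{10}]$. The same two relations show that the mass of $U$ in $\{-4<z<0\}$ is at least $\mathfrak m-o(1)$, uniformly for $0\le\tau\le1$.

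The function $\int U\,dz$ solves the heat equation in $\R^4$, so $\iint|y|^2U\le(1+8\tau)\mathfrak m\le9\mathfrak m$. The mass in $\{|y|\ge6\}$ is therefore at most $\mathfrak m/4$. For small $\ell$ and all $\tau\in[0,1]$, it follows that $\iint_\Omega U\ge\mathfrak m/2$, and hence
\[\iint_\Omega U^2\ge\frac{\mathfrak m^2}{4|\Omega|}>3\mathfrak m.\]
This contradicts \eqref{upper} and proves Theorem \ref{thm-sharp}. \qed

\end{document}
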